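\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\err}{\mathcal E_m}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\CRM}{\mathrm{CRM}}
\title{\textbf{Optimal finite approximations of power-law\\ completely random measures}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Models built on a completely random measure (CRM) are often fitted after replacing the CRM by a measure with $n$ atoms. We determine how large $n$ must be when the size measure behaves like $\zeta_0w^{-1-\sigma}$ at the origin and the error is the total variation distance between the laws of $m$ Bernoulli or Poisson observations. We extend the exchangeable and iid constructions of Lee, Miscouridou and Caron by compensating the discarded atoms with a Gaussian quadrature rule. Let $n_c=\zeta_0\sigma^{-1}\Gamma(1-\sigma)^2(\sigma m\log m/4)^\sigma$. Our iid approximation has vanishing error when $n\ge(1+\eta)n_c$, and every random measure with $n\le(1-\eta)n_c$ atoms has error tending to one. Truncations of series representations need a strictly larger power of $m$. For the generalized gamma and stable beta processes we find the optimal number of atoms at every accuracy. The constant is sharp outside one crossover regime, where our bounds differ by a factor of at most $2+\sqrt2$.
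\end{abstract}

\section{Introduction}

A completely random measure (CRM) with infinitely many atoms lets the number of latent features of a model grow with the data. For this reason CRMs are standard priors in feature modelling \cite{GG}, clustering and survival analysis \cite{LP}, and network analysis \cite{CF}. Power-law growth is captured by the generalized gamma process \cite{Brix} and the stable beta process \cite{TG}, whose size measures have densities satisfying
\begin{equation}\label{eq:A1}
\rho(w)\sim\zeta_0w^{-1-\sigma}\quad\text{as }w\to0,\qquad \sigma\in(0,1),\ \zeta_0>0.
\end{equation}

Many inference algorithms need a prior with a fixed number $n$ of atoms. One may truncate a series representation \cite{FK,PPY,CHHB} or draw $n$ iid weights \cite{GG,LJC}. Lee, Miscouridou and Caron \cite[Theorem 3.1 and Proposition 3.1]{LMC} derived both kinds of approximation from a single arrival-time construction. Under \eqref{eq:A1}, the truncation bounds of \cite{CHHB,LMC} for $m$ observations are of order $mn^{1-1/\sigma}$. They ask for $n\gg m^{\sigma/(1-\sigma)}$, although the data display only about $m^\sigma$ features. Nguyen et al.\ \cite{NHMMB} gave another general iid construction. Their error bounds, of order $1/n$ up to logarithms, concern CRMs without power laws. We know of no earlier result giving the optimal number of atoms under \eqref{eq:A1}.

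We answer this question by extending the construction of \cite{LMC}. Instead of discarding the small atoms, we replace them by a few larger ones that have nearly the same effect on the data. The error then decreases faster than any power of $n$. We also prove a matching lower bound for all random measures with $n$ atoms. At a fixed accuracy, the optimal number of atoms is asymptotic to
\begin{equation}\label{eq:nc}
n_c=\zeta_0c_\sigma\Big(\frac\sigma4\,m\log m\Big)^\sigma,\qquad c_\sigma=\frac{\Gamma(1-\sigma)^2}{\sigma},
\end{equation}
and it is attained by an iid approximation that depends neither on $m$ nor on the likelihood. In contrast, the truncated and iid constructions of \cite{LMC} need at least order $m^{\sigma(2-\sigma)/(2-2\sigma)}$ atoms.

Section~\ref{sec:back} sets up the problem. Section~\ref{sec:constr} gives the construction and Section~\ref{sec:ex} some examples. The optimality result, Theorem~\ref{thm:main}, is in Section~\ref{sec:error}. Section~\ref{sec:disc} discusses related ideas and what remains open. All proofs are in the appendices.

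\medskip\noindent\textbf{Notations.} We write $\mu(f)=\int f\,d\mu$, $|\mu|=\mu(1)$ and $\bar\rho(x)=\rho((x,\infty))$. The probability mass functions of the binomial and Poisson laws are $\Bin(j;N,v)$ and $\Poi(j;\lambda)$. Positive constants $C,c_0$ may depend on $\rho$ and change from line to line; further dependence is shown by a subscript.

\section{Background}\label{sec:back}

\subsection{Completely random measures}

Let $H$ be a diffuse probability measure, and let $\rho$ be a measure on $(0,\infty)$ with $\int(1-e^{-w})\rho(dw)<\infty$. We write $G=\sum_iW_i\delta_{\theta_i}\sim\CRM(\rho)$ when the pairs $(W_i,\theta_i)$ form a Poisson process with mean measure $\rho\otimes H$. Unless stated otherwise, $\rho$ has a density satisfying \eqref{eq:A1}.

Given $G$, the data are $Z_j=\sum_iZ_{ji}\delta_{\theta_i}$, $j=1,\dots,m$, with independent $Z_{ji}$. In the \textbf{Bernoulli case}, $Z_{ji}\sim\mathrm{Bernoulli}(W_i)$ and all weights lie in $[0,1]$. In the \textbf{Poisson case}, $Z_{ji}\sim\mathrm{Poisson}(W_i)$. The total count of an atom of size $w$ has law $b_m(j\mid w)=\Bin(j;m,w)$ or $\Poi(j;mw)$, respectively. An atom is \emph{observed} if its total count is positive. Under $\CRM(\rho')$, the number of observed atoms is Poisson with mean
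\[
\lambda_m(\rho')=\int(1-b_m(0\mid w))\rho'(dw).
\]
We put $\lambda_m=\lambda_m(\rho)$, so that $\lambda_m\asymp m^\sigma$.

\subsection{Objective}

An \textbf{$n$-atom measure} is a random measure $G'=\sum_{i\le n}W_i'\delta_{\theta_i'}$ with $W'_i\geq0$ and distinct locations. Its law is otherwise arbitrary. Its error $\err(G')$ is the total variation distance between the laws of $Z_{1:m}$ under $G$ and under $G'$. If one observes $X_j\sim F(\cdot\mid Z_j)$, half the $L_1$ error on the marginal likelihood, which is the criterion of \cite{CHHB,LMC,NHMMB}, is at most $\err(G')$. Equality holds when $X_j=Z_j$. We study
\[
n^*(m,\epsilon)=\min\{n:\ \text{some $n$-atom measure $G'$ has }\err(G')\le\epsilon\}.
\]

\subsection{Existing approximations}

The construction of \cite{LMC} starts from arrival-time distribution functions $\Lambda_w(t)$ and $\Psi(t)=\int\Lambda_w(t)\rho(dw)$. Given $\xi\sim\mathrm{Gamma}(n+1,1)$, it draws $n$ iid weights from
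\begin{equation}\label{eq:LMC}
\xi^{-1}\Lambda_w(\Psi^{-1}(\xi))\,\rho(dw).
\end{equation}
The result is a truncated series representation of $G$; the inverse-L\'evy and size-biased representations are special cases. Setting $\xi=n$ gives the iid construction. In both cases the part $(1-\Lambda_w)\rho(dw)$ of the size measure is lost.

\section{Compensated finite approximations}\label{sec:constr}

We modify both ingredients of \eqref{eq:LMC}: the thinned size measure and the law of $\xi$.

\subsection{Compensating the discarded atoms}

Fix $L>0$, with $L\le1$ in the Bernoulli case, and an integer $k\ge8$. Let $(x_i,\omega_i)_{i\le k}$ be the nodes and weights of the Gauss rule for $w\rho(dw)$ on $(0,L]$, and put $\gamma=\sum_i(\omega_i/x_i)\delta_{x_i}$. Define
\begin{equation}\label{eq:chi}
\chi_r(L\sin^2t)=\Big(\frac{\sin((2r+1)t)}{(2r+1)\sin t}\Big)^2.
\end{equation}
This is a polynomial in $w=L\sin^2t$ of degree $2r$, with $\chi_r(0)=1$ and $0\le\chi_r(w)\le\min\{1,L/(r^2w)\}$ on $[0,L]$. With $r=\lceil k/\log k\rceil$, the \textbf{compensated size measure} is
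\[
\rho_{k,L}=(1-\chi_r)\rho+\chi_r\gamma\ \text{ on }(0,L],\qquad\rho_{k,L}=\rho\ \text{ on }(L,\infty).
\]
The first term is a thinning as in \eqref{eq:LMC}, and the second is the compensation.

Call $L$ \emph{admissible} if $\rho(w)\ge c_0w^{-1-\sigma}(1-w/L)^{b_0}$ on $(0,L)$ for some $c_0,b_0>0$. By \eqref{eq:A1}, every small $L$ is admissible. For extremely small errors we sometimes use the following support condition.
\begin{itemize}
\item[(S)] In the Bernoulli case, $L=1$ is admissible. In the Poisson case, $\rho(w)\ge c_0w^{-1-\sigma}e^{-\tau w}$ on $(0,\infty)$ for some $c_0>0$ and $\tau\ge0$.
\end{itemize}

\begin{prop}\label{prop:comp}
(i) Let $k\to\infty$. Suppose that $L$ is fixed and admissible, or that the Poisson form of (S) holds and $1\le L=o(k)$. Then $|\rho_{k,L}|\le(1+o(1))\zeta_0c_\sigma(k^2/L)^\sigma$.

(ii) Let $d=2k-2r$, $r^2\ge L$ and $u>0$. Put $\beta(u)=L(\cosh u-1)$ and
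\[
\delta=m^{\sigma/2}(mL/r^2)^{1-\sigma}\log(e+1/u)\,e^{m\beta(u)-du}.
\]
For all large $m$, uniformly in $k,L,u$,
\[
\err(\CRM(\rho_{k,L}))\le C\delta,\qquad|\lambda_m(\rho_{k,L})-\lambda_m|\le Cm^{\sigma/2}\delta.
\]
In the Bernoulli case with $L=1$, one may take $\beta(u)=\log\cosh u$, and one may take $\delta=0$ if $d\ge m$.
\end{prop}

\subsection{Exchangeable construction}

A CRM with a finite size measure still has an unbounded number of atoms. To bound this number, we replace the gamma variable in \eqref{eq:LMC} by a discrete one with the same first negative moments. For an integer $1\le\kappa\le(n+1)/2$, let $(y_i,\varpi_i)_{i\le\kappa}$ be the Gauss--Laguerre rule for $y^{n+1-2\kappa}e^{-y}dy/n!$. Let $\xi$ equal $y_i$ with probability $\varpi_iy_i^{2\kappa-1}$. These probabilities sum to one because the rule is exact in degree $2\kappa-1$.

\begin{thm}\label{thm:constr}
Let $\rho'$ be any finite size measure, with mass $M>0$ and $\lambda'=\lambda_m(\rho')$. If $n\ge M+2\sqrt{\kappa M}+2\kappa$, then $\xi\ge M$. Let $G_n=\sum_{i\le n}W_i\delta_{\theta_i}$, where the $\theta_i$ are iid from $H$, independently of the weights, and
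\[
W_i\mid\xi\ \overset{\mathrm{iid}}{\sim}\ \rho'/\xi+(1-M/\xi)\delta_0.
\]
Then, for every $m$,
\[
\err(G_n)\le\err(\CRM(\rho'))+\frac12\sum_{j\ge2\kappa}\frac{(2\lambda')^j}{j!}.
\]
When $\kappa=1$ we have $\xi=n$. It is then enough that $n\ge M$, and the last term may be replaced by $\lambda'/n$.
\end{thm}

\subsection{Finite iid construction}

Fix an admissible $L$ and let $k_n$ be the largest $k$ with $|\rho_{k,L}|\le n$, which is well defined for large $n$. We denote by $\widetilde G_n$ the measure of Theorem~\ref{thm:constr} with $\kappa=1$ and $\rho'=\rho_{k_n,L}$. Its weights are iid, and its law does not involve $m$ or the likelihood.

\section{Examples}\label{sec:ex}

\textbf{Stable beta process.} Here $\rho(w)=\zeta_0w^{-1-\sigma}(1-w)^{c+\sigma-1}$ on $(0,1)$, with $c>-\sigma$. Condition (S) holds in the Bernoulli case. For $L=1$, the measure $\gamma$ comes from the classical Gauss--Jacobi rule, whose nodes are the zeros of $P_k^{(-\sigma,c+\sigma-1)}(1-2w)$.

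\medskip\noindent\textbf{Generalized gamma process.} Here $\rho(w)=\alpha w^{-1-\sigma}e^{-\tau w}/\Gamma(1-\sigma)$ with $\tau\ge0$. Condition (S) holds in the Poisson case. For $\sigma=1/2$, \eqref{eq:nc} reads $n_c=\alpha\sqrt{\pi m\log m/2}$. Truncations need at least order $m^{3/4}$ atoms, and the bounds of \cite{CHHB,LMC} certify them only when $n\gg m$.

\medskip\noindent\textbf{Fixed sample size.} Consider the Bernoulli case with any $\rho$ of infinite support, without assuming \eqref{eq:A1}. Take $L=1$ and $k\ge m/2$. The functions $b_m(j\mid\cdot)$, $j\ge1$, are polynomials of degree $m$ vanishing at $0$, so $\CRM(\gamma)$ reproduces the law of the data exactly. Theorem~\ref{thm:constr} with $\rho'=\gamma$ and $2\kappa=n-O(\sqrt n)$ gives
\[
\err(G_n)\le e^{-(1+o(1))n\log n}\qquad(n\to\infty,\ m\text{ fixed}).
\]
This is optimal, because every $n$-atom measure has error at least $\Poi(n+1;\lambda_m)$.

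\section{Error analysis}\label{sec:error}

\subsection{The optimal number of atoms}

For $x\in[0,1]$ let
\[
I(x)=\sup_{u\ge0}(xu-\log\cosh u)=\tfrac12(1+x)\log(1+x)+\tfrac12(1-x)\log(1-x).
\]
This function is convex and increasing, with $I(x)\sim x^2/2$ at $0$ and $I(1)=\log2$. We set $I^{-1}(y)=1$ for $y\ge\log2$. Put $\ell=\log(1/\epsilon)$, $h=\log(m^{\sigma/2}/\epsilon)$ and
\[
s=\begin{cases}mh/2&\text{(Poisson)},\\ \big(m\,I^{-1}(h/m)/2\big)^2&\text{(Bernoulli)},\end{cases}
\qquad A=\zeta_0c_\sigma s^\sigma,\qquad B=\frac{\ell}{\log(e+\ell/m^\sigma)}.
\]
In both cases $s\sim mh/2$ when $\ell=o(m)$.

\begin{thm}\label{thm:main}
Assume \eqref{eq:A1}. Let $m\to\infty$, and let $\epsilon=\epsilon_m\in(0,1)$ satisfy $\limsup\epsilon_m<1$. Then
\begin{equation}\label{eq:lower}
n^*(m,\epsilon)\ge(1-o(1))\max\{A,B\}.
\end{equation}
Suppose also that $\ell=o(m)$, or that $\sigma<1/2$, or that (S) holds. Then
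\begin{equation}\label{eq:upper}
n^*(m,\epsilon)\le(1+o(1))\big(A+\sqrt{2AB}+B\big),
\end{equation}
and this bound is attained by the construction of Theorem~\ref{thm:constr} with $\rho'=\rho_{k,L}$.
\end{thm}

The two bounds agree to first order unless $A$ and $B$ are of the same order. In particular, under \eqref{eq:A1} alone,
\[
n^*(m,\epsilon)\sim\frac{\zeta_0\Gamma(1-\sigma)^2}{\sigma}\Big(\frac m2\log\frac{m^{\sigma/2}}\epsilon\Big)^\sigma\qquad\text{whenever }\epsilon\ge e^{-m^\sigma}.
\]
The term $A$ is the cost of imitating the small atoms. The term $B$ is the cost of allowing for data sets with unusually many features.

\subsection{Approximations with iid weights}

\begin{cor}\label{cor:iid}
Assume \eqref{eq:A1} and let $m\to\infty$.

(i) Fix $\eta>0$. If $n\ge(1+\eta)n_c$, then $\err(\widetilde G_n)\to0$. If $n\le(1-\eta)n_c$, then the infimum of $\err(G')$ over all $n$-atom measures tends to $1$.

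(ii) For $\epsilon$ as in Theorem~\ref{thm:main}, the least $n$ for which some measure with $n$ iid weights and independent iid locations from $H$ has error at most $\epsilon$ is of exact order $A+m^\sigma/\epsilon$.
\end{cor}

\subsection{Comparison with truncations}

The gain comes from the construction itself and cannot be had by a finer analysis of the existing ones.

\begin{prop}\label{prop:trunc}
Assume \eqref{eq:A1} and $n=o(m^{\sigma(2-\sigma)/(2-2\sigma)})$. Let $G'$ be either a sum of $n$ atoms of $G$, selected by any rule that does not use the data, or the iid construction \eqref{eq:LMC} with $\xi=n$. Then $\err(G')\to1$.
\end{prop}

\section{Discussion}\label{sec:disc}

Replacing small jumps by a finite L\'evy measure with matching moments is an idea from the simulation of L\'evy-driven equations \cite{Tankov,KOT}. Gauss rules with weights $\omega_i/x_i$ were used in \cite{HK} to approximate processes with completely monotone jumps. Our lower bound estimates the number of atoms by a linear statistic built from a polynomial, as in work on support size and unseen species \cite{WY,OSW}. Bounds on Bernstein coefficients related to Lemma~\ref{lem:coef} appear in \cite{VKVK,Maj}; we need the exact exponent and no polynomial prefactor. Finite approximations of Poisson mixtures are studied in \cite{MY}, where the cost is the number of support points of the mixing measure. Here it is the mass of the size measure.

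Theorem~\ref{thm:main} leaves two questions open. When $A\asymp B$, which forces $\epsilon\le e^{-m^\sigma}$ for large $m$, we determine $n^*$ only within a factor $2+\sqrt2$. When $\sigma\ge1/2$ and $\epsilon$ is exponentially small in $m$, our upper bound uses (S). We have not treated normalized CRMs or other likelihoods. Finally, our approximations are not nested in $n$, and their weight distribution has a discrete component, so it lacks the conjugacy of some of the examples in \cite{LMC}.

\appendix
\section{Background on polynomials and quadrature}

\subsection{Standard facts}

The $k$-point Gauss rule has positive weights, and its nodes lie in the interior of the interval and are the eigenvalues of the Jacobi matrix. It is exact up to degree $2k-1$. It underestimates the integral of any function whose $2k$-th derivative is nonnegative \cite{Gau}.

Let $p$ be a polynomial of degree $D$, and let $\|p\|$ be its supremum norm on $[0,L]$. Markov's inequality states that $\|p'\|\le2D^2\|p\|/L$. Bernstein's inequality states that $|p(z)|\le e^{Du}\|p\|$ on the ellipse
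\[
E_u=\{z:|z|+|L-z|=L\cosh u\};
\]
see \cite[Chapter 4]{DL}.

Splitting the integrals at a small fixed $w$ shows that \eqref{eq:A1} implies, as $t\to\infty$,
\begin{equation}\label{eq:rv}
\int\min(1,tw)\rho(dw)\asymp t^\sigma,\qquad\int\min(1,tw)\,|\rho(w)-\zeta_0w^{-1-\sigma}|\,dw=o(t^\sigma).
\end{equation}

\subsection{Two polynomial estimates}

\begin{lem}\label{lem:approx}
Let $g$ be entire with $|g|\le K$ on $E_u$. For every $d\ge1$ there is a polynomial $p$ of degree less than $d$ with $|g-p|\le CK\log(e+1/u)e^{-du}$ on $[0,L]$.
\end{lem}
\begin{proof}
The function $\tilde g(t)=g(L\sin^2(t/2))=\sum_jg_je^{ijt}$ is even, and $|\tilde g|\le K$ on the lines $\operatorname{Im}t=\pm u$. The terms with $|j|<d$ define $p$. Shifting the contour in the formula for $g_j$ gives
\[
\sum_{j\ge d}g_je^{ijt}=\frac1{2\pi}\int_{-\pi}^\pi\tilde g(x-iu)\frac{e^{d(i(t-x)-u)}}{1-e^{i(t-x)-u}}\,dx.
\]
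Now use $\int_{-\pi}^\pi|1-e^{ix-u}|^{-1}dx\le C\log(e+1/u)$. The terms with $j\le-d$ are symmetric.
\end{proof}

\begin{lem}\label{lem:coef}
Let $0<\eta<1$ and $N'=(1-\eta)N$. Let $f(v)=\sum_{j=0}^N\phi(j)\Bin(j;N,v)$ have degree $D\le N'$. Then
\[
\max_j|\phi(j)|\le C\eta^{-1/2}e^{N'I(D/N')}\max_{[0,1]}|f|.
\]
\end{lem}
\begin{proof}
Assume $\max_{[0,1]}|f|=1$. We have $\phi(0)=f(0)$ and $\phi(N)=f(1)$. For $0<j<N$, put $v=j/N$, $\psi=1-v+ve^{it}$ and $z=ve^{it}/\psi$. Then
\[
\phi(j)\Bin(j;N,v)=\frac1{2\pi}\int_{-\pi}^\pi\psi^Nf(z)e^{-ijt}\,dt.
\]
Since $|z|+|1-z|=1/|\psi|$, we may write $|\psi|=1/\cosh u$, and Bernstein's inequality gives
\[
|\psi|^{N'}|f(z)|\le e^{Du-N'\log\cosh u}\le e^{N'I(D/N')}.
\]
From $|\psi|^2=1-4v(1-v)\sin^2(t/2)$ we get $\int_{-\pi}^{\pi}|\psi|^{\eta N}dt\le C(\eta Nv(1-v))^{-1/2}$. Stirling's formula gives $\Bin(j;N,v)\ge c_0(Nv(1-v))^{-1/2}$, and the claim follows.
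\end{proof}

\subsection{The mass of a Gauss rule}

Let $\mu$ be a measure on $(0,L]$ with infinite support and $\int w\,d\mu<\infty$. Form $\gamma=\sum_i(\omega_i/x_i)\delta_{x_i}$ from the $k$-point Gauss rule of $w\mu(dw)$. Then
\begin{equation}\label{eq:exact}
\gamma(f)=\mu(f)\quad\text{for all polynomials $f$ with }\deg f\le2k\text{ and }f(0)=0.
\end{equation}
Put $q(w)=\prod_i(1-w/x_i)$ and $U=1-q$, so that $U=1$ at the nodes. For every polynomial $V$ with $\deg V\le k$ and $V(0)=0$, \eqref{eq:exact} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:mass}
|\gamma|=\mu(U)=\mu(U^2)=\mu(1-q^2),\qquad\mu(V)=\mu(UV)\le\sqrt{|\gamma|\,\mu(V^2)}.
\end{equation}

\begin{lem}\label{lem:stable}
Let $\mu_0(dw)=w^{-1-\sigma}dw$ on $(0,L]$.

(i) For $\mu=\mu_0$ we have $|\gamma|=L^{-\sigma}a_k$, where $a_k\sim c_\sigma k^{2\sigma}$.

(ii) For $V$ as above, $t=k^2/L$ and $w\in[0,L]$,
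\[
|V(w)|\le Ct^{1-\sigma/2}\,w\,\mu_0(V^2)^{1/2},\qquad\mu_0(|V|)\le Ct^{\sigma/2}\mu_0(V^2)^{1/2}.
\]
\end{lem}
\begin{proof}
(i) By scaling, take $L=1$. Write $q=\sum_jq_jw^j$ and $R(z)=\sum_{j=0}^kq_j/(z+j)$, which equals $\int_0^1q(w)w^{z-1}dw$ for $z>0$. By \eqref{eq:exact}, $R$ vanishes at $1-\sigma,\dots,k-\sigma$. Its residue at $0$ is $1$. Hence
\[
R(z)=\varrho_k\frac{\prod_{j=1}^k(j-\sigma-z)}{\prod_{j=0}^k(z+j)},\qquad\varrho_k=\frac{k!}{\prod_{j=1}^k(j-\sigma)}\sim\Gamma(1-\sigma)k^\sigma.
\]
It follows that $a_k=\mu_0(1-q)=-R(-\sigma)-1/\sigma=(\varrho_k^2-1)/\sigma$.

(ii) Write $V=wp$. By Markov's inequality, $|p|\ge\|p\|/2$ on a subinterval of $[0,L]$ of length $1/(4t)$. Thus
\[
\mu_0(V^2)=\int_0^Lp^2w^{1-\sigma}dw\ge\frac{\|p\|^2}4\int_0^{1/(4t)}w^{1-\sigma}dw,
\]
which is the first bound. For the second, use the first on $(0,1/t]$ and Cauchy--Schwarz on $(1/t,L]$.
\end{proof}

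\section{Proofs}

\subsection{Proof of Proposition \ref{prop:comp}}

\textbf{(i)} Let $\mu$ be the restriction of $\rho$ to $(0,L]$. Applying \eqref{eq:exact} to $1-\chi_r$ gives $|\rho_{k,L}|=|\gamma|+\bar\rho(L)$. The last term is bounded. Also $|\gamma|\ge\mu(1-(1-w/L)^k)$, which tends to infinity for fixed $L$; this shows that $k_n$ is well defined.

Fix $\eta\in(0,1/2)$. There is an integer $b$, with $b/L$ bounded and $b=o(k)$, such that $P(w)=(1-w/L)^b$ satisfies
\begin{equation}\label{eq:minor}
\rho(w)\ge(1-\eta)\zeta_0P(w)^2w^{-1-\sigma}\quad\text{on }(0,L).
\end{equation}
Indeed, near $0$ this follows from \eqref{eq:A1}. Away from $0$, for fixed admissible $L$, it holds once $b$ is a large constant. Under the Poisson form of (S), it holds with $b=\lceil\tau'L\rceil$ for a large constant $\tau'$, since then $P(w)\le e^{-\tau'w}$.

Because $b/L$ is bounded, there is a fixed $w_1\in(0,L)$ such that
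\[
|\rho(w)-\zeta_0P(w)w^{-1-\sigma}|\le\eta\zeta_0P(w)w^{-1-\sigma}\quad\text{on }(0,w_1).
\]
Let $V=UP$, of degree at most $k+b$, and put $t=k^2/L\to\infty$. By \eqref{eq:mass} and \eqref{eq:minor}, $\zeta_0\mu_0(V^2)\le|\gamma|/(1-\eta)$. Now write
\[
|\gamma|=\mu(U)=\zeta_0\mu_0(V)+\int_0^LU(w)\big(\rho(w)-\zeta_0P(w)w^{-1-\sigma}\big)dw.
\]
We bound three contributions.
\begin{itemize}
\item By \eqref{eq:mass} for $\mu_0$ and Lemma~\ref{lem:stable}(i), the first term is at most $(\zeta_0L^{-\sigma}a_{k+b}|\gamma|/(1-\eta))^{1/2}$.
\item By Lemma~\ref{lem:stable}(ii), the integral over $(0,w_1)$ is at most $\eta\zeta_0\mu_0(|V|)\le C\eta t^{\sigma/2}|\gamma|^{1/2}$.
\item By Cauchy--Schwarz, the integral over $(w_1,L)$ is at most $C_\eta|\gamma|^{1/2}$.
\end{itemize}
Therefore $\limsup(|\gamma|/t^\sigma)^{1/2}\le(\zeta_0c_\sigma/(1-\eta))^{1/2}+C\eta$. Let $\eta\to0$.

\medskip\noindent\textbf{(ii)} For $j\ge1$ put $\nu_j=\int b_m(j\mid w)\rho(dw)$. Define $\nu_j'$ in the same way from $\rho_{k,L}$, and let $\Delta_j=\nu_j'-\nu_j$ and $T=\sum_jj|\Delta_j|$. Then
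\[
T=(\gamma-\mu)(\chi_rwg),\qquad g(w)=\sum_{j\ge1}\operatorname{sgn}(\Delta_j)\,\frac{j\,b_m(j\mid w)}{w}.
\]
The summand $jb_m(j\mid w)/w$ equals $m\Bin(j-1;m-1,w)$ or $m\Poi(j-1;mw)$. Hence, for complex $z$,
\[
|g(z)|\le m(|z|+|1-z|)^{m-1}\qquad\text{or}\qquad|g(z)|\le me^{m(|z|-\operatorname{Re}z)},
\]
respectively. On $E_u$ we have $|z|-\operatorname{Re}z\le L(\cosh u-1)$ and, if $L\le1$, also $|z|+|1-z|\le1+L(\cosh u-1)$. So $|g|\le me^{m\beta(u)}$ on $E_u$, for either stated choice of $\beta$.

Take $p$ from Lemma~\ref{lem:approx}. The polynomials $\chi_rwp$ and $\chi_rw$ have degree at most $2k$, so \eqref{eq:exact} gives
\[
T=(\gamma-\mu)(\chi_rw(g-p))\le2\|g-p\|\,\mu(\chi_rw).
\]
By \eqref{eq:rv}, $\mu(\chi_rw)\le\int\min(w,L/r^2)\rho(dw)\le C(L/r^2)^{1-\sigma}$. Thus $T\le Cm^{\sigma/2}\delta$, which proves the bound on $\lambda_m(\rho_{k,L})$. In the Bernoulli case with $d\ge m$, we can take $p=g$, so that $T=0$.

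It remains to show that the error is at most $Cm^{-\sigma/2}T$. Let $1\le j\le\sqrt m$. Markov's inequality for the $\mathrm{Beta}(j+1,m-j+1)$ or $\mathrm{Gamma}(j+1,m)$ law gives $\int_0^{3j/m}b_m(j\mid w)dw\ge1/(3m+3)$. Together with \eqref{eq:A1}, this yields $\nu_j\ge c_0m^\sigma j^{-2}$ for large $m$.

Under the two priors, the numbers of atoms with total count $j$ are independent Poisson variables with means $\nu_j$ and $\nu_j'$. Given these numbers, the data have the same law under both priors. The Kullback--Leibler divergence of $\Poi(\nu_j')$ from $\Poi(\nu_j)$ is at most $\Delta_j^2/\nu_j$. Using Pinsker's inequality for $j\le\sqrt m$ and a coupling for $j>\sqrt m$, we obtain
\[
\err(\CRM(\rho_{k,L}))\le\Big(\sum_{j\le\sqrt m}\frac{\Delta_j^2}{\nu_j}\Big)^{1/2}+\sum_{j>\sqrt m}|\Delta_j|\le Cm^{-\sigma/2}T+m^{-1/2}T.\qquad\qed
\]

\subsection{Proof of Theorem \ref{thm:constr}}

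Let $a=n+1-2\kappa$. The Jacobi matrix of $y^ae^{-y}$ has diagonal entries $2i+a+1$ for $0\le i<\kappa$, and off-diagonal entries $\sqrt{i(i+a)}$ for $1\le i<\kappa$. The sequence $e_i=(\sqrt{i+a}-\sqrt i)^2$ is nonincreasing. By Gershgorin's theorem, every node is at least
\[
\min_{i<\kappa}\frac{e_i+e_{i+1}}2\ge e_\kappa=(\sqrt{n+1-\kappa}-\sqrt\kappa)^2\ge M.
\]
For $\kappa=1$, the only node is $a+1=n$.

For $0\le j\le n$, $\E\xi^{-j}$ is the Gauss rule applied to $y^{2\kappa-1-j}$. This function is a polynomial of degree less than $2\kappa$ if $j<2\kappa$, and has a positive $2\kappa$-th derivative otherwise. Hence $\E\xi^{-j}\le(n-j)!/n!$, with equality for $j<2\kappa$.

Given the number of observed atoms, their locations and count vectors are iid, with the same law under $G_n$ and $\CRM(\rho')$. It is therefore enough to compare $K$, where $K\mid\xi\sim\Bin(n,\lambda'/\xi)$, with a $\Poi(\lambda')$ variable. The $j$-th factorial moment $F_j$ of $K$ equals $\lambda'^j$ for $j<2\kappa$, and lies in $[0,\lambda'^j]$ for all $j$. The two generating functions differ by
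\[
\sum_{j\ge2\kappa}(F_j-\lambda'^j)\frac{(z-1)^j}{j!}.
\]
The coefficients of $(z-1)^j$ have absolute sum $2^j$, which gives the stated bound. For $\kappa=1$, use instead that the total variation distance between $\Bin(n,p)$ and $\Poi(np)$ is at most $p$ \cite{BH}.\qed

\subsection{Proof of Theorem \ref{thm:main}}

We may pass to subsequences throughout. Fix a small $\eta>0$. Note that $h\ge\frac\sigma2\log m$ and $s\ge c_0m\min(h,m)$, so that $A/m^\sigma\to\infty$.

\medskip\noindent\textbf{Upper bound: choice of $k$ and $L$.} We make $\delta=o(\epsilon)$ in Proposition~\ref{prop:comp}. In Cases 1--3 below, $k^2/L\ge m$, $r^2\geq L$, and both $\log k$ and $\log(e+1/u)$ are $O(h)$. Hence
\[
\delta\le m^{\sigma/2}e^{o(h)}e^{m\beta(u)-du},
\]
and it is enough that $du-m\beta(u)\ge(1+\eta/2)h$. Recall that $d\sim2k$.

\emph{Case 1: $\ell=o(m)$, or the Poisson case under (S).} In the first situation take a fixed admissible $L$, and in the second take $L=h$. Let $k=\lceil(1+\eta)\sqrt{mhL/2}\rceil$ and $u=d/(mL)$. Then $L=o(k)$ and $u\to0$, so
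\[
du-m\beta(u)\sim\frac{d^2}{2mL}\sim(1+\eta)^2h.
\]

\emph{Case 2: the Bernoulli case under (S).} Take $L=1$, $x=I^{-1}(h/m)$ and $k=\lceil(1+\eta)mx/2\rceil$. Then $d\ge(1+\eta/2)mx$ for large $m$. If $d\ge m$, then $\delta=0$. Otherwise $x<1$, and we take $u=\operatorname{artanh}(d/m)$. By convexity of $I$,
\[
du-m\log\cosh u=mI(d/m)\ge(1+\eta/2)mI(x)=(1+\eta/2)h.
\]

In Cases 1 and 2, Proposition~\ref{prop:comp}(i) gives $M=|\rho_{k,L}|\le(1+o(1))(1+\eta)^{2\sigma}A$.

\emph{Case 3: $\ell\ge c_1m$ for some $c_1>0$.} Take a fixed admissible $L$, $u=1$ and $k=\lceil C_1h\rceil$ with $C_1$ large. Then $\delta=o(\epsilon)$ and $M=O(\ell^{2\sigma})$. If $\sigma<1/2$, this is $o(B)$.

These cases cover the hypotheses of \eqref{eq:upper}. In each of them $\lambda'=\lambda_m(\rho_{k,L})\sim\lambda_m$.

\medskip\noindent\textbf{Upper bound: choice of $\kappa$.} For $\kappa\ge2\lambda'$, the last term in Theorem~\ref{thm:constr} is at most $(e\lambda'/\kappa)^{2\kappa}$. If $\ell/m^\sigma\to\infty$, take $\kappa=\lceil(1+\eta)B/2\rceil$, which makes this $e^{-(1+\eta+o(1))\ell}$. If $\ell/m^\sigma$ is bounded, take $\kappa=\lceil C_2m^\sigma\rceil=o(A)$ with $C_2$ large. In both cases the term is at most $\epsilon/2$ for large $m$. So $n=\lceil M+2\sqrt{\kappa M}+2\kappa\rceil$ atoms give error at most $\epsilon$. Letting $\eta\to0$ proves \eqref{eq:upper}.

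\medskip\noindent\textbf{Lower bound by $B$.} If $\ell/m^\sigma$ is bounded, then $B=o(A)$ and the bound by $A$ suffices. Otherwise assume $\ell/m^\sigma\to\infty$ and let $n=\lfloor(1-\eta)B\rfloor$. An $n$-atom measure never produces $n+1$ observed atoms. By Stirling's formula, its error is at least $\Poi(n+1;\lambda_m)=e^{-(1-\eta+o(1))\ell}>\epsilon$.

\medskip\noindent\textbf{Lower bound by $A$.} Let $n=\lfloor(1-\eta)^3A\rfloor$, and suppose that an $n$-atom measure $G'$ has error at most $\epsilon$ for arbitrarily large $m$. We derive a contradiction.

\emph{Step 1: binomial counts.} In the Bernoulli case put $J=1$ and $v(w)=w$. In the Poisson case put $J=\lceil h\rceil$ and $v(w)=1-e^{-w/J}$; distribute the units of each $Z_{ji}$ uniformly at random among $J$ cells, and record which cells are nonempty. In both cases we obtain from the data, for each atom of size $w$, an independent count $Y\sim\Bin(N,v(w))$ with $N=mJ$. The count is zero for unobserved atoms. With $x=I^{-1}(h/N)$, we have
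\[
NI(x)\le h,\qquad(Nx/2)^2/J\sim s.
\]

\emph{Step 2: a test polynomial.} Let $k=\lfloor(1-\eta)Nx/2\rfloor$ and $r=\lceil\eta k/8\rceil$. With $L=1$, let $q$ be the node polynomial of $\mu_0$, let $\chi_r$ be as in \eqref{eq:chi}, and put
\[
f=1-\chi_r^2q^2.
\]
For large $m$, its degree is $2k+4r\le(1-\eta/2)Nx$. Lemma~\ref{lem:stable} and \eqref{eq:mass} give $|q(v)|\le1+Ck^2v$, so $|\chi_rq|\le C_\eta$ on $[0,1]$. Since $f(0)=0$, Markov's inequality yields
\begin{equation}\label{eq:f}
f\le1,\qquad|f|\le C_\eta,\qquad|f'|\le C_\eta k^2,\qquad|f(v(w))|\le C_\eta\min(1,k^2w/J).
\end{equation}
As $f\ge1-q^2$, we have $\mu_0(f)\ge a_k$. Moreover $|f(1-e^{-y})-f(y)|\le C_\eta\min(1,k^2y^2)$ on $(0,1)$, so that
\[
\int_0^\infty f(1-e^{-y})y^{-1-\sigma}dy=\mu_0(f)+O(k^\sigma).
\]
By \eqref{eq:rv} and \eqref{eq:f}, replacing $\rho(w)$ by $\zeta_0w^{-1-\sigma}$ changes $\rho(f\circ v)$ by $o((k^2/J)^\sigma)$. In both cases we conclude that
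\[
\rho(f\circ v)\ge(1-o(1))\zeta_0c_\sigma(k^2/J)^\sigma=(1-o(1))(1-\eta)^{2\sigma}A.
\]
Together with \eqref{eq:rv} and \eqref{eq:f}, this gives $(1+\eta)n\le\rho(f\circ v)\le C_\eta n$ for large $m$.

Finally, write $f(v)=\sum_j\phi(j)\Bin(j;N,v)$, so that $\phi(0)=0$. Lemma~\ref{lem:coef}, with $\eta/2$ in place of $\eta$, gives
\[
\Phi:=\max_j|\phi(j)|\le C_\eta e^{(1-\eta/2)h}.
\]

\emph{Step 3: the test.} Let $S$ and $S'$ be the sum of $\phi(Y)$ over the atoms, under $G$ and under $G'$ respectively. Their laws are within $\epsilon$ in total variation.

The variable $S$ is compound Poisson with mean $\rho(f\circ v)$. Its $j$-th cumulant is at most $\lambda_m\Phi^j\le n\Phi^j$ in absolute value. Given $G'$, the variable $S'$ is a sum of $n$ independent terms bounded by $\Phi$, and its conditional mean lies in $[-C_\eta n,n]$ by \eqref{eq:f}. Hence, for every even $p$,
\[
\|S-\E S\|_p+\|S'-\E[S'\mid G']\|_p\le C_p\Phi\sqrt n=C_p\,n\,\omega,\qquad\omega:=\frac\Phi{\sqrt n}\le C_\eta\frac{e^{-\eta h/2}}\epsilon,
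\]
where the bound on $\omega$ uses $n\ge m^\sigma$ and $e^h=m^{\sigma/2}/\epsilon$.

Suppose first that $\epsilon$ stays bounded away from $0$. Then $\omega\to0$. By Chebyshev's inequality, $S>(1+\eta/2)n$ and $S'\le(1+\eta/2)n$ each hold with probability tending to one. This contradicts $\limsup\epsilon<1$.

Suppose now that $\epsilon\to0$. Couple the variables so that $\Pr(S\ne S')\le\epsilon$, and take $p>2/\eta$. By H\"older's inequality and $\epsilon^{-1/p}\le e^{h/p}$,
\[
\eta\le\frac{\E(S-S')}n\le C_{p,\eta}(1+\omega)\epsilon^{1-1/p}\le C_{p,\eta}\big(\epsilon^{1-1/p}+e^{(1/p-\eta/2)h}\big)\to0.
\]
This is again a contradiction. Letting $\eta\to0$ completes the proof of \eqref{eq:lower}.\qed

\subsection{Proof of Corollary \ref{cor:iid}}

\textbf{(i)} For each fixed $\epsilon\in(0,1)$ we have $A\sim n_c$, so the second assertion follows from \eqref{eq:lower}. For the first, take $k$ and $u$ from Case 1 above, with $\epsilon=1/2$ and a sufficiently small value of the parameter $\eta$ used there. Then $\delta\to0$ and $|\rho_{k,L}|\le n$, so $k_n\ge k$. For fixed $u$, the bound $\delta$ is nonincreasing in $k$, because $r$ and $d$ are nondecreasing. Theorem~\ref{thm:constr} now gives $\err(\widetilde G_n)\le o(1)+Cm^\sigma/n_c\to0$.

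\medskip\noindent\textbf{(ii)} Cases 1 and 3 provide $\rho_{k,L}$ with $\delta=o(\epsilon)$ and with mass $M=O(A)$ or $M=O(\ell^{2\sigma})=o(1/\epsilon)$. Taking $\kappa=1$ and $n=\lceil M+2\lambda'/\epsilon\rceil$ gives the upper bound.

For the lower bound, by \eqref{eq:lower} it suffices to show that $n\ge c_0\lambda/\epsilon$ when $\epsilon\le1/8$, where $\lambda=\lambda_m$. With iid weights, the number of observed atoms is $\Bin(n,p)$ for some $p$, and this law is within $\epsilon$ of $\Poi(\lambda)$. For $z=e^{it}-1$ and $0\le t\le\lambda^{-1/2}$, comparing characteristic functions gives
\[
|(1+pz)^ne^{-\lambda z}-1|\le2\sqrt e\,\epsilon\le1/2.
\]
By continuity from $t=0$, $|n\log(1+pz)-\lambda z|\le C\epsilon$. Taking $t=\lambda^{-1/2}$ and dividing by $z$, we get
\[
\Big|n\int_0^p\frac{dy}{1+yz}-\lambda\Big|\le C\epsilon\sqrt\lambda.
\]
Here $1/2\le|1+yz|\le1$. Taking moduli gives $np\ge c_0\lambda$ for large $m$. Taking imaginary parts gives $np^2\sin t\le C\epsilon\sqrt\lambda$, that is, $np^2\le C\epsilon\lambda$. Therefore $n=(np)^2/(np^2)\ge c_0\lambda/\epsilon$.\qed

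\subsection{Proof of Proposition \ref{prop:trunc}}

Let $n'=\max(n,m^\sigma)$, which satisfies the same growth condition as $n$. Define $x$ by $\bar\rho(x)=2n'$, so that $x\asymp n'^{-1/\sigma}\le1/m$. Put $\lambda^-=\int_x^\infty(1-b_m(0\mid w))\rho(dw)$. Then
\[
\lambda_m-\lambda^-\asymp mx^{1-\sigma}\asymp mn'^{\,1-1/\sigma}\gg m^{\sigma/2}\asymp\sqrt{\lambda_m}.
\]
The probability $1-b_m(0\mid w)$ of being observed increases with $w$. With probability tending to one, $G$ has at least $n$ atoms larger than $x$. On this event, and given the weights, the number of observed atoms of a truncation is stochastically smaller than the number of observed atoms of $G$ larger than $x$. The latter has law $\Poi(\lambda^-)$.

For the iid construction, the number of observed atoms is binomial with mean $\int(1-b_m(0\mid w))\Lambda_w\rho(dw)$. This mean is at most $\lambda^-$, because $0\le\Lambda_w\le1$ and $\int\Lambda_w\rho(dw)=n\le\bar\rho(x)$.

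In both cases, Chebyshev's inequality shows that the number of observed atoms is below $(\lambda_m+\lambda^-)/2$ with probability tending to one under $G'$, and with probability tending to zero under $G$.\qed

\end{document}
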